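\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\VCat}{\mathcal{V}\textnormal{-}\mathsf{Cat}}
\newcommand{\Man}{\mathsf{Man}_2^{\mathrm{or}}}
\newcommand{\Disk}{\mathsf{Disk}_2^{\mathrm{or}}}
\newcommand{\Disj}{\mathsf{Disj}}
\newcommand{\Sk}{\mathbf{Sk}_{\mathcal{C}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\colim}{\operatorname{colim}}

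\begin{document}

\begin{center}
\textbf{\large Enriched Skein Categories and Factorization Homology via Cups}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
This paper gives a short proof of the theorem of Karlsson, Keller, M\"uller and Pulmann that the skein category of an enriched ribbon category computes its factorization homology. Pulling finitely many strands to the bottom of a thickened surface writes any ribbon graph as a family of cups followed by a graph lying over disjoint disks. Two such cuts at different places commute, and the universal property of factorization homology follows from this. The proof uses neither excision nor general position for isotopies.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A ribbon category $\Ca$ assigns a category to an oriented surface $\Sigma$ in two ways. Factorization homology $\int_\Sigma\Ca$ is a colimit over all disks in $\Sigma$ \cite{AF15,Lur17}. The skein category $\Sk(\Sigma)$ of Walker and Johnson-Freyd \cite{Wal06,JF21} has as morphisms the ribbon graphs in $\Sigma\times[0,1]$ modulo local relations. Karlsson, Keller, M\"uller and Pulmann proved that the two agree when $\Ca$ is enriched over a complete and cocomplete closed symmetric monoidal category $\Va$ \cite[Theorem~4.18]{KKMP24}. This is the main result of the first part of their paper. With $\Va$ the category of complete $\mathbb{C}[[\hbar]]$-modules, it underlies the computations of deformation quantizations in the second part, which we do not revisit.

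Two methods of proof are in the literature. The first is to show that skein categories satisfy excision and then invoke the Ayala--Francis characterization of factorization homology. For linear categories this is due to Cooke \cite{Coo23}, see also \cite{KT20,RST24}, and it is the method of \cite{KKMP24}. There it requires module structures on skein categories, a presentation of the relative tensor product, a comparison of that presentation with the bar construction, and a normal form for graphs near the gluing region.

The second method, and the closest to ours, is due to Brown and Ha\"ioun \cite{BH24}. They work over a field and also allow tensor ideals, which we do not consider. They check the universal property directly over the $(2,1)$-category of disks in $\Sigma$. A suitably positioned graph is decomposed into layers lying over disks, and one has to show that the resulting composite is independent of the decomposition and is preserved as the graph moves through an isotopy.

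We also check the universal property, but in a way which avoids following decompositions through isotopies. Choose a triangulation of $\Sigma$. Wherever a graph $\Gamma$ passes over an edge, pull the strand down through the bottom of $\Sigma\times[0,1]$. This gives a factorization
\[
\Gamma\simeq\Gamma^c\circ(\id\sqcup c)\ ,
\]
in which $c$ is a family of small cups and $\Gamma^c$ lies over the open triangles. Both factors lie over disjoint disks. Two such factorizations are compared by performing both cuts at once. Moreover, the edges can be routed around any given disk, so that a relation supported over this disk only affects $\Gamma^c$. This deals with isotopies and skein relations at the same time. Since cups have no coupons, the enrichment adds no work.

Cutting away from the support of a small isotopy and comparing cuts through a common refinement are ideas from the gluing theorems of Walker and Morrison--Walker \cite{Wal06,MW12}. Dragging strands to the boundary is familiar from internal skein algebras \cite{GJS23}. What we add is the use of the two-factor form above to obtain the universal property in a single step.

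\subsection*{Outline and summary of results}
\paragraph{Notation:} Throughout, $\Va$ is a cocomplete symmetric monoidal category whose tensor product preserves colimits in each variable; the last condition holds if $\Va$ is closed. We write $\VCat$ for the symmetric monoidal $(2,1)$-category of small $\Va$-categories. Surfaces are smooth and oriented, and a surface with boundary is replaced by its interior.

\begin{mainthm}
Let $\Ca$ be a ribbon $\Va$-category, not necessarily strict. For every surface $\Sigma$ the factorization homology $\int_\Sigma\Ca$ exists in $\VCat$, and there is an equivalence
\[
\int_\Sigma\Ca\ \simeq\ \Sk(\Sigma)\ ,
\]
natural with respect to embeddings of surfaces and their isotopies.
\end{mainthm}

Section~\ref{sec:background} recalls the definitions and identifies the two sides on disks. Section~\ref{sec:cutting} contains the argument sketched above, and Section~\ref{sec:main} deduces the theorem. No result of \cite{KKMP24} or of the other comparison papers is used. The statement itself relies on the Reshetikhin--Turaev theorem for a cube and on the description of framed $\mathsf{E}_2$-algebras. Beyond these and basic differential topology, the proof has two inputs: the fragmentation lemma for diffeomorphisms, which \cite{KKMP24} also uses, and the standard formula for factorization homology as a colimit over a poset.

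\section{Background on factorization homology and skein categories}\label{sec:background}
In this section we recall the two sides of the theorem, each in terms of the functors out of it.

\subsection{Oriented factorization homology}
Let $\Man$ be the $(\infty,1)$-category of surfaces and oriented embeddings, and let $\Disk$ be the full subcategory of finite disjoint unions of copies of $\mathbb{R}^2$. A framed $\mathsf{E}_2$-algebra in $\VCat$ is a symmetric monoidal functor $\Disk\to\VCat$. Evaluation on one disk identifies these with balanced braided monoidal $\Va$-categories \cite{SW03}, \cite[Section~5.3]{MuW20}. The tensor product comes from placing two disks side by side, the braiding from exchanging them, and the twist from a full rotation. A ribbon $\Va$-category $\Ca$ is regarded as such a functor, and
\[
\int_\Sigma\Ca:=\colim\Big((\Disk)_{/\Sigma}\longrightarrow\Disk\xrightarrow{\ \Ca\ }\VCat\Big)\ .
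\]

\begin{definition}
A \emph{multidisk} in $\Sigma$ is an open subset diffeomorphic to a finite, possibly empty, disjoint union of copies of $\mathbb{R}^2$. The multidisks form a poset $\Disj(\Sigma)$ under inclusion.
\end{definition}

\begin{observation}\label{obs:directed}
The multidisks containing a given finite subset of $\Sigma$ are a neighbourhood basis of that subset. In particular they form a nonempty, downward directed poset.
\end{observation}

\begin{proposition}[{\cite[Proposition~5.5.2.13]{Lur17}, cf.\ \cite[Proposition~2.19]{AF15}}]\label{prop:final}
The functor $\Disj(\Sigma)\to(\Disk)_{/\Sigma}$ is final.
\end{proposition}
\begin{proof}
The references treat topological manifolds, so we recall the argument. By Theorem~A \cite[Theorem~4.1.3.1]{Lur09} we need $\operatorname{hocolim}_U\Emb(D,U)\to\Emb(D,\Sigma)$ to be a weak equivalence for each $D\in\Disk$. If $D$ has $k$ components, then $\Emb(D,U)$ is naturally equivalent to the space of ordered configurations of $k$ points of $U$ with oriented frames. These are open subsets of the corresponding space for $\Sigma$. The Seifert--van Kampen theorem \cite[Theorem~A.3.1]{Lur17} says that a space is the homotopy colimit of a diagram of open subsets if, for each point, the indices of the subsets containing it form a weakly contractible category. This holds by Observation~\ref{obs:directed}.
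\end{proof}

\subsection{Enriched skein categories}
We follow \cite[Section~4.2]{KKMP24}. An \emph{object} on $\Sigma$ is a finite set $x$ of framed, signed points colored by objects of $\Ca$. A \emph{graph} $\Gamma\colon x\to y$ is a ribbon graph in $\Sigma\times[0,1]$ from $x\times\{0\}$ to $y\times\{1\}$, vertical near its ends. Its ribbons are colored by objects of $\Ca$, and the inputs and outputs of each coupon $s$ are parenthesized, so that they determine objects $s_{\rm in},s_{\rm out}\in\Ca$. Coupons carry no labels. Instead one forms the unordered tensor product
\[
\Ca((\Gamma)):=\bigotimes_{s}\Ca(s_{\rm in},s_{\rm out})\in\Va\ .
\]
As usual, ribbons and coupons are taken to be arbitrarily thin. That is, we remember the core of $\Gamma$, a finite graph with smooth compact edges and a vertex for each coupon, and the germ of the ribbon surface along it. Isotopies are ambient and compactly supported in $\Sigma\times(0,1)$. We write $\simeq$ for isotopy, $\circ$ for stacking, and $\id_x$ for the vertical graph on $x$.

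Let $\Gamma$ be a graph in the standard cube whose ends are lined up on the bottom and top front edges and parenthesized. It has a \emph{Reshetikhin--Turaev evaluation} $T(\Gamma)\colon\Ca((\Gamma))\to\Ca(\Gamma_{\rm in},\Gamma_{\rm out})$. The evaluation is invariant under isotopy, is the identity for a single coupon, and takes stacking, juxtaposition, crossings and twists to composition, tensor product, braiding and twist \cite{RT90}, \cite[Theorem~I.2.5]{Tur16}.\footnote{The enriched version follows from the ordinary one. Form an ordinary category with the objects of $\Ca$, whose morphisms $a\to b$ are a symbol $0$ and the pairs $(I,f)$, where $I$ is a set of coupons of $\Gamma$ and $f\colon\bigotimes_{s\in I}\Ca(s_{\rm in},s_{\rm out})\to\Ca(a,b)$. Pairs with disjoint sets $I$ are composed and tensored as in $\Ca$, and all other products are $0$. This is a ribbon category, with structure morphisms those of $\Ca$ for $I=\emptyset$. Label each coupon $s$ by $(\{s\},\id)$ and evaluate, inserting associators by Mac Lane coherence.}

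\begin{definition}
A \emph{move} $\Gamma\rightsquigarrow\Gamma'$, with its morphism $t\colon\Ca((\Gamma))\to\Ca((\Gamma'))$, is one of the following.
\begin{itemize}
\item An isotopy. Here $t$ is induced by the bijection of coupons.
\item A \emph{skein move}. Here $Q$ is an orientation-preserving embedding of the cube into $\Sigma\times(0,1)$, whose boundary meets $\Gamma$ transversely and only in the bottom and top front edges. The intersection points are parenthesized, $\Gamma'$ is obtained by replacing $\Gamma\cap Q$ with a single coupon, and $t$ is $T(\Gamma\cap Q)$ tensored with the identity for the other coupons.
\end{itemize}
The \emph{enriched skein category} $\Sk(\Sigma)$ has the objects above. Its Hom-object $\Sk(\Sigma)(x,y)$ is the universal object of $\Va$ receiving a morphism $[\Gamma]$ from $\Ca((\Gamma))$ for each $\Gamma\colon x\to y$, such that $[\Gamma]=[\Gamma']\circ t$ for all moves.\footnote{In \cite{KKMP24} only skein moves are listed. This gives the same object: by the fragmentation lemma stated below, isotopies are generated by those supported inside a cube, and these do not change the evaluation in that cube.} Composition is induced by stacking.
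\end{definition}

For morphisms $f\colon v\to\Ea(b,c)$ and $g\colon w\to\Ea(a,b)$ into Hom-objects of a $\Va$-category $\Ea$, let $f\cdot g\colon v\otimes w\to\Ea(a,c)$ be $f\otimes g$ followed by composition. Since $\otimes$ preserves colimits, the definition can be restated as follows.

\begin{observation}\label{obs:functor}
A $\Va$-functor $Z\colon\Sk(\Sigma)\to\Ea$ consists of objects $Z(x)$ and a morphism $Z(\Gamma)\colon\Ca((\Gamma))\to\Ea(Z(x),Z(y))$ for each graph $\Gamma\colon x\to y$, such that
\[
Z(\Gamma)=Z(\Gamma')\circ t\ \text{ for all moves},\qquad
Z(\Lambda\circ\Gamma)=Z(\Lambda)\cdot Z(\Gamma),\qquad Z(\id_x)=\id\ .
\]
\end{observation}

The \emph{shadow} $|\Gamma|\subset\Sigma$ is the projection of the core of $\Gamma$. It is compact. We say that a graph or a move \emph{lies over} an open set $U$ if its shadow, respectively the projection of its support or cube, is contained in $U$. We call it \emph{local} if it lies over some multidisk.

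\begin{lemma}\label{lem:moves}
Every move, together with its morphism $t$, is a composite of local moves.
\end{lemma}
\begin{proof}
The fragmentation lemma \cite[Lemma~2.1.8]{Ban97} says that, given an open cover of a manifold, the end map of a compactly supported isotopy is a finite composite of end maps of isotopies, each compactly supported in one member of the cover. The cover by the sets $U\times(0,1)$, with $U$ a disk, gives the claim for isotopies. For a skein move, shrink the cube inside itself until it lies over a disk, and extend this to an ambient isotopy. Perform the skein move in the small cube, where the evaluation is the same, and then undo the isotopy.
\end{proof}

\subsection{The value on disks}
The next lemma is common to all proofs of the theorem. We include it for completeness.

\begin{lemma}\label{lem:disk}
Skein categories form a symmetric monoidal functor $\Sk\colon\Man\to\VCat$ whose restriction to $\Disk$ is equivalent to $\Ca$.
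\end{lemma}
\begin{proof}
Embeddings carry graphs to graphs and moves to moves, so they induce $\Va$-functors, strictly compatibly with composition. A path of embeddings $e_\tau$ traces out a framed braid $r_x\colon e_0(x)\to e_1(x)$ for each object $x$. Up to isotopy, $r_x$ depends only on the homotopy class of the path and is compatible with concatenation and with composition of embeddings. It is natural because $e_1(\Gamma)\circ r_x\simeq r_y\circ e_0(\Gamma)$, by sliding $\Gamma$ along the path. As $\VCat$ is a $(2,1)$-category, this defines a functor on $\Man$. It is symmetric monoidal because graphs and moves on a disjoint union are given componentwise and $\otimes$ preserves colimits.

On the open square, every object is isomorphic through a framed braid to one lined up on a fixed horizontal line. Restrict to such objects and parenthesize them from the left. The evaluation $T$ respects skein moves: after an isotopy the cube $Q$ is small and upright and the graph has the form $\Gamma_2\circ(\id\otimes(\Gamma\cap Q)\otimes\id)\circ\Gamma_1$, and $T$ preserves $\circ$ and $\otimes$. Hence $T$ is a $\Va$-functor to $\Ca$, and it is surjective on objects. On Hom-objects it has the inverse $[\kappa]$, where $\kappa$ is the graph consisting of one coupon. Indeed $T(\kappa)=\id$, and $[\Gamma]=[\kappa]\circ T(\Gamma)$ is the skein relation for a cube containing all of $\Gamma$ except its vertical ends. So $T$ is an equivalence, and it preserves the tensor product, braiding and twist.
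\end{proof}

\section{Cutting ribbon graphs}\label{sec:cutting}
In Section~\ref{sec:cuts} we write every graph as a composite of two local graphs. In Section~\ref{sec:gluing} we use this to glue functors defined on multidisks.

\subsection{Adapted multidisks and cuts}\label{sec:cuts}

\begin{definition}
A multidisk $U$ is \emph{adapted} to a graph $\Gamma$ if the set $P=|\Gamma|\setminus U$ is finite and, near each point of $P$, the set $\Sigma\setminus U$ is a smooth arc $W$ such that the \emph{wall} $W\times[0,1]$ meets the core of $\Gamma$ transversely, in interior points of edges.
\end{definition}

\begin{lemma}\label{lem:adapted}
Let $\Gamma$ be a graph and let $A$ be a compact subset of a multidisk. Then some multidisk containing $A$ is adapted to $\Gamma$.
\end{lemma}
\begin{proof}
Choose a finite disjoint union $D$ of smooth closed disks containing $A$ in its interior. Let $W$ be the $1$-skeleton of a smooth triangulation of $\Sigma\setminus\operatorname{int}D$. The components of $\Sigma\setminus W$ form a locally finite family of open disks. By the transversality theorem, after moving $W$ by a small diffeomorphism of $\Sigma$, the projection of each vertex and each edge of $\Gamma$ is transverse to each simplex of $W$, and $W$ still misses $A$. For dimension reasons, the only intersections are then finitely many transverse crossings of interiors of edges. Let $U$ be the union of the finitely many components of $\Sigma\setminus W$ which meet $|\Gamma|\cup A$.
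\end{proof}

\begin{definition}\label{def:cut}
Let $U$ be adapted to $\Gamma\colon x\to y$. A \emph{cut} of $\Gamma$ along $U$ is the following operation, see Figure~\ref{fig:cut}. Choose disjoint closed disks around the points of $P$, each divided into two halves by the arc $W$, and missing $x$, $y$ and the projections of the coupons. Their union $K$ is the \emph{support} of the cut. Over $K$ the graph meets the walls in finitely many points. Join these points to the floor $\Sigma\times\{0\}$ by disjoint paths in the walls, over the interior of $K$. Push a thin finger of the strand along each path and through the floor, with one leg on either side of the wall. We take the legs vertical and untwisted near the floor.

The part below the floor is a family of cups $c\colon\emptyset\to z$ over the interior of $K$, and we use the letter $c$ for the whole cut. The part above the floor is a graph $\Gamma^c\colon x\sqcup z\to y$. It does not meet the walls, so it lies over $U$.
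\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray] (-2,0)--(2,0);
\node[left] at (-2,0) {\small floor};
\draw[dashed] (0,-0.9)--(0,2) node[above] {\small wall};
\draw[very thick] (-2,1.3)--(2,1.3);
\node at (-1.4,1.65) {$\Gamma$};
\node at (3,0.7) {$\simeq$};
\begin{scope}[xshift=6cm]
\draw[gray] (-2,0)--(2,0);
\draw[dashed] (0,-0.9)--(0,2) node[above] {\small wall};
\draw[very thick,rounded corners=6pt] (-2,1.3)--(-0.4,1.3)--(-0.4,0);
\draw[very thick,rounded corners=6pt] (2,1.3)--(0.4,1.3)--(0.4,0);
\draw[very thick] (-0.4,0)--(-0.4,-0.2) arc (180:360:0.4) -- (0.4,0);
\fill (-0.4,0) circle (2pt);
\fill (0.4,0) circle (2pt);
\node at (-1.4,1.65) {$\Gamma^c$};
\node at (0.8,-0.5) {$c$};
\end{scope}
\end{tikzpicture}
\caption{A cut, seen from the side. Afterwards only the cups cross the wall.}
\label{fig:cut}
\end{figure}

Cuts exist with support in any given neighbourhood of $P$. We say that a statement holds for all \emph{small} cuts along $U$ if it holds for all those supported in some neighbourhood of $P$.

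A cut only involves the part of $\Gamma$ over $K$. We can therefore apply it to any graph $\Lambda$ which agrees with $\Gamma$ over $K$. Retracting the fingers and rescaling the height gives an isotopy
\begin{equation}\label{eq:cut}
\Lambda\ \simeq\ \Lambda^c\circ(\id\sqcup c)\qquad\text{over any open set containing }|\Lambda|\cup K\ .
\end{equation}
The coupons are untouched, so $\Ca((\Lambda^c))=\Ca((\Lambda))$ and $\Ca((\id\sqcup c))=1_\Va$. We use these identifications silently.

\begin{corollary}\label{cor:generate}
Every graph is isotopic to a composite of two local graphs. In particular, a $\Va$-functor out of $\Sk(\Sigma)$ is determined by its restrictions to the $\Sk(U)$, $U\in\Disj(\Sigma)$.
\end{corollary}
\begin{proof}
Cut along an adapted multidisk $U$ and use \eqref{eq:cut}. The graph $\Gamma^c$ lies over $U$, and $\id_x\sqcup c$ lies over the interior of $K$ together with small disks around the points of $x$.
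\end{proof}

\subsection{Gluing functors}\label{sec:gluing}
The following proposition is the core of the proof.

\begin{proposition}\label{prop:glue}
Let $F_U\colon\Sk(U)\to\Ea$, for $U\in\Disj(\Sigma)$, be $\Va$-functors such that $F_{U'}$ restricts to $F_U$ whenever $U\subset U'$. Then there is a unique $\Va$-functor $Z\colon\Sk(\Sigma)\to\Ea$ which restricts to every $F_U$.
\end{proposition}
\begin{proof}
Uniqueness is Corollary~\ref{cor:generate}. The same corollary, applied to the surface $U\cap U'$, shows that $F_U$ and $F_{U'}$ agree on $\Sk(U\cap U')$ for \emph{any} two multidisks. So we may drop the index, and write $F(x)$ for an object $x$ and $F(\Gamma)$ for a local graph $\Gamma$. The assignment $F$ respects every move and every composition for which all the data lie over one multidisk.

Set $Z(x):=F(x)$. For a cut $c$ of a graph $\Gamma\colon x\to y$ set
\[
Z_c(\Gamma):=F(\Gamma^c)\cdot F(\id_x\sqcup c)\ \colon\ \Ca((\Gamma))\longrightarrow\Ea(Z(x),Z(y))\ .
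\]

\paragraph{All small cuts give the same value.}
Let $U_1$ and $U_2$ be adapted to $\Gamma$, possibly equal, and put $P_i=|\Gamma|\setminus U_i$. By Lemma~\ref{lem:adapted} there is a third adapted multidisk $U'$ containing the finite set $P_1\cup P_2$. Then $|\Gamma|\setminus U'\subset U_1\cap U_2$, so we can fix a cut $c'$ along $U'$ with support $K'\subset U_1\cap U_2$. The open set $U'\setminus K'$ contains $P_1\cup P_2$. It therefore suffices to show that $Z_c(\Gamma)=Z_{c'}(\Gamma)$ for every cut $c$ along $U_i$ with support $K\subset U'\setminus K'$, for $i=1,2$.

The supports are disjoint, so we can perform both cuts, and the resulting graph $\Gamma^{cc'}$ does not depend on their order. Since $|\Gamma^c|\cup K'\subset U_i$, the isotopy $\Gamma^c\simeq\Gamma^{cc'}\circ(\id_{x\sqcup z}\sqcup c')$ from \eqref{eq:cut} takes place over $U_i$. Hence
\begin{align*}
Z_c(\Gamma)&=F(\Gamma^{cc'})\cdot F(\id_{x\sqcup z}\sqcup c')\cdot F(\id_x\sqcup c)\\
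&=F(\Gamma^{cc'})\cdot F(\id_x\sqcup c\sqcup c')\ .
\end{align*}
The second equality takes place over the multidisk formed by the interiors of $K$ and $K'$ and small disks around $x$. Since also $|\Gamma^{c'}|\cup K\subset U'$, the same computation gives the same expression for $Z_{c'}(\Gamma)$.

We define $Z(\Gamma)$ to be the common value of the small cuts along all adapted multidisks.

\paragraph{$Z$ extends $F$.}
If $\Gamma$ lies over a multidisk $U$, then $U$ is adapted with $P=\emptyset$. There is nothing to cut, so $Z(\Gamma)=F_U(\Gamma)$. In particular $Z(\id_x)=\id$.

\paragraph{$Z$ respects moves.}
By Lemma~\ref{lem:moves} we may assume that the move $\Gamma\rightsquigarrow\Gamma'$ is local. Let $A$ be the projection of its support or cube, and choose $U\supset A$ adapted to $\Gamma$. The two graphs agree over $\Sigma\setminus A$. So $U$ is adapted to $\Gamma'$, and a small cut $c$ along $U$ misses $A$ and is a small cut of both graphs. The same move takes $\Gamma^c$ to $(\Gamma')^c$, now with all the data over $U$. Thus $F(\Gamma^c)=F((\Gamma')^c)\circ t$, which gives $Z(\Gamma)=Z(\Gamma')\circ t$.

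\paragraph{$Z$ respects composition.}
Suppose first that $\Lambda\colon y\to y'$ is local. Choose $U\supset|\Lambda|$ adapted to $\Gamma$. It is also adapted to $\Lambda\circ\Gamma$. A small cut $c$ of $\Gamma$ misses $|\Lambda|$, so it is a small cut of $\Lambda\circ\Gamma$, with $(\Lambda\circ\Gamma)^c=\Lambda\circ\Gamma^c$ over $U$. Hence
\[
Z(\Lambda\circ\Gamma)=F(\Lambda)\cdot F(\Gamma^c)\cdot F(\id_x\sqcup c)=Z(\Lambda)\cdot Z(\Gamma)\ .
\]
A general $\Lambda$ is isotopic to a composite $\Lambda_2\circ\Lambda_1$ of local graphs, and then
\[
Z(\Lambda\circ\Gamma)=Z(\Lambda_2)\cdot Z(\Lambda_1)\cdot Z(\Gamma)=Z(\Lambda)\cdot Z(\Gamma)\ .
\]
By Observation~\ref{obs:functor}, $Z$ is a $\Va$-functor.
\end{proof}

\section{Comparison with factorization homology}\label{sec:main}
Proposition~\ref{prop:glue} says that $\Sk(\Sigma)$ is the strict colimit of the skein categories of multidisks. In this section we check that it is also their bicolimit, which completes the proof.

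\begin{theorem}\label{thm:main}
Let $\Ca$ be a ribbon $\Va$-category, not necessarily strict. For every surface $\Sigma$ the factorization homology $\int_\Sigma\Ca$ exists in $\VCat$, and there is an equivalence
\[
\int_\Sigma\Ca\ \simeq\ \Sk(\Sigma)\ ,
\]
natural with respect to embeddings of surfaces and their isotopies.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:disk}, $\Sk(\Sigma)$ is the vertex of a cocone on the diagram defining $\int_\Sigma\Ca$. We show that this cocone is universal. Then $\Sk$ is the left Kan extension of $\Ca$ from $\Disk$ to $\Man$, which includes the naturality.

By Proposition~\ref{prop:final} we may restrict the cocone to $\Disj(\Sigma)$. A cocone on this diagram with vertex $\Ea$ consists of $\Va$-functors $F_U\colon\Sk(U)\to\Ea$ and $\Va$-natural isomorphisms $\alpha_U^{U'}\colon F_U\Rightarrow F_{U'}|_U$ for $U\subset U'$, such that $\alpha_{U'}^{U''}|_U\circ\alpha_U^{U'}=\alpha_U^{U''}$. We have to show that restriction is an equivalence from the groupoid of $\Va$-functors $\Sk(\Sigma)\to\Ea$ to the groupoid of such cocones.

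\paragraph{Restriction is essentially surjective.}
For each object $x$ choose a multidisk $U_x$ containing it. For any multidisk $U$ containing $x$ put
\[
\eta_{U,x}:=(\alpha_O^{U_x})_x\circ(\alpha_O^{U})_x^{-1}\ \colon\ F_U(x)\longrightarrow F_{U_x}(x)\ ,
\]
where $O$ is a multidisk with $x\subset O\subset U\cap U_x$. Shrinking $O$ does not change this isomorphism, so it is independent of $O$ by Observation~\ref{obs:directed}. It satisfies $\eta_{U',x}\circ(\alpha_U^{U'})_x=\eta_{U,x}$. Conjugating each $F_U$ by the $\eta_{U,x}$ thus gives an isomorphic cocone in which every $\alpha$ is an identity. By Proposition~\ref{prop:glue}, this cocone is the restriction of a $\Va$-functor on $\Sk(\Sigma)$.

\paragraph{Restriction is fully faithful.}
Let $Z,Z'\colon\Sk(\Sigma)\to\Ea$ be $\Va$-functors. A morphism between their cocones is a family of $\Va$-natural isomorphisms $\nu_U\colon Z|_U\Rightarrow Z'|_U$ compatible with inclusions. By Observation~\ref{obs:directed}, the component $\nu_x:=(\nu_U)_x$ is defined for every object $x$ and does not depend on $U$. The equation $Z'(\Gamma)\cdot\nu_x=\nu_y\cdot Z(\Gamma)$ holds for local graphs $\Gamma\colon x\to y$, hence for all graphs by Corollary~\ref{cor:generate}. The morphisms $[\Gamma]$ are jointly epimorphic, so $\nu$ is $\Va$-natural. It is the only transformation which restricts to the $\nu_U$.
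\end{proof}

\begin{thebibliography}{KKMP24}
\addcontentsline{toc}{section}{References}

\bibitem[AF15]{AF15} D.~Ayala and J.~Francis. \emph{Factorization homology of topological manifolds}. J. Topol. 8 (2015), 1045--1084.

\bibitem[Ban97]{Ban97} A.~Banyaga. \emph{The Structure of Classical Diffeomorphism Groups}. Kluwer, 1997.

\bibitem[BH24]{BH24} J.~Brown and B.~Ha\"ioun. \emph{Skein categories in non-semisimple settings}. arXiv:2406.08956.

\bibitem[Coo23]{Coo23} J.~Cooke. \emph{Excision of skein categories and factorisation homology}. Adv. Math. 414 (2023), 108848.

\bibitem[GJS23]{GJS23} S.~Gunningham, D.~Jordan and P.~Safronov. \emph{The finiteness conjecture for skein modules}. Invent. Math. 232 (2023), 301--363.

\bibitem[JF21]{JF21} T.~Johnson-Freyd. \emph{Heisenberg-picture quantum field theory}. In: Representation Theory, Mathematical Physics, and Integrable Systems, Springer, 2021, 371--409.

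\bibitem[KKMP24]{KKMP24} E.~Karlsson, C.~Keller, L.~M\"uller and J.~Pulmann. \emph{Deformation quantization via categorical factorization homology}. arXiv:2410.12516.

\bibitem[KT20]{KT20} A.~Kirillov, Jr. and Y.~H.~Tham. \emph{Factorization homology and 4D TQFT}. arXiv:2002.08571.

\bibitem[Lur09]{Lur09} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem[Lur17]{Lur17} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem[MW12]{MW12} S.~Morrison and K.~Walker. \emph{Blob homology}. Geom. Topol. 16 (2012), 1481--1607.

\bibitem[MuW20]{MuW20} L.~M\"uller and L.~Woike. \emph{Cyclic framed little disks algebras, Grothendieck--Verdier duality and handlebody group representations}. arXiv:2010.10229.

\bibitem[RT90]{RT90} N.~Reshetikhin and V.~Turaev. \emph{Ribbon graphs and their invariants derived from quantum groups}. Comm. Math. Phys. 127 (1990), 1--26.

\bibitem[RST24]{RST24} I.~Runkel, C.~Schweigert and Y.~H.~Tham. \emph{Excision for spaces of admissible skeins}. arXiv:2407.09302.

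\bibitem[SW03]{SW03} P.~Salvatore and N.~Wahl. \emph{Framed discs operads and Batalin--Vilkovisky algebras}. Q. J. Math. 54 (2003), 213--231. See also arXiv:math/0106242.

\bibitem[Tur16]{Tur16} V.~Turaev. \emph{Quantum Invariants of Knots and 3-Manifolds}. Third edition, De Gruyter, 2016.

\bibitem[Wal06]{Wal06} K.~Walker. \emph{TQFTs}. Notes, 2006. \url{https://canyon23.net/math/tc.pdf}.

\end{thebibliography}

\end{document}
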